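\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\harg}[3]{\left[\genfrac{}{}{0pt}{}{#1}{#2};#3\right]}

\begin{document}
\begin{center}
{\Large\bf A short proof of the Euler transformation for\\[1mm]
multivariable basic hypergeometric series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\begin{quote}
We give a short proof of Baker and Forrester's Euler transformation for the
series ${}_2\Phi_1$ associated with Macdonald polynomials, for general
parameters and general argument. The series is shown to be determined by one
$q$-difference equation, each term of which shifts at most one variable.
Conjugation by an infinite product changes two linear factors in this
equation, and the transformation can then be read off.
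\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Kaneko \cite{kan} and Macdonald \cite{mac2} extended Heine's series to $n$
variables $z=(z_1,\ldots,z_n)$ by setting
\begin{equation}\label{def}
{}_2\Phi_1\harg{a,b}{c}{z}:=\sum_{\lambda}
\frac{(a)_\lambda(b)_\lambda}{(c)_\lambda h'_\lambda}\,P_\lambda(z;q,t),
\end{equation}
in the notation recalled in Section \ref{not}.

Baker and Forrester \cite[Prop.~3.1]{bf} proved that (\ref{def}) obeys the
Euler transformation, stated below as Proposition \ref{main}. This is the
central result of their paper. It holds for unrestricted $z$, and their
$q$-Saalsch\"utz, $q$-Pfaff-Kummer and Sears formulae are all derived with
its help. Their proof starts from a theorem of Kaneko, which characterizes
${}_2\Phi_1$ by a system of $n$ second order $q$-difference equations with
mixed derivatives. The system is then transformed term by term, using a
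rational function summation.

Other routes were found later. Rains \cite{rains} obtained from the theory
of $BC_n$ interpolation polynomials a $q$-Saalsch\"utz sum for skew
Macdonald polynomials, which contains the coefficient form of the
transformation. Lascoux, Rains and Warnaar \cite[Cor.~10.3]{lrw} proved a
nonsymmetric refinement, building on the Knop-Sahi interpolation polynomials
and on Sahi's binomial theorem and its inverse. These results are more
general, and rest on a substantial theory.

Our purpose is to prove the transformation from three textbook facts: the
eigenvalue equation for the first Macdonald operator, the fact that
multiplication by $z_1+\cdots+z_n$ adds one node to a diagram, and the
expansion of $\prod_i1/(z_i;q)_\infty$ in Macdonald polynomials. Kaneko's
theorem and interpolation polynomials are not used, and no Pieri coefficient
has to be evaluated.

As in \cite{bf}, and classically for $n=1$, we show that both sides solve
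the same difference equation. The simplification lies in the choice of
equation. The closest earlier work here is that of Chen and Sahi
\cite[Thm.~C]{cs} on Jack polynomials. To them is due the idea of
characterizing such series by a diagonal operator minus a raising operator,
which makes uniqueness immediate. Equations of this kind for Macdonald
polynomials were given by Chen \cite{chen} (see also \cite{lwyz,cm}); for
${}_2\Phi_1$ his raising operator involves a double commutator with the
Macdonald operator. We use instead the Macdonald operators for both $(q,t)$
and $(q^{-1},t^{-1})$. Only single commutators then occur, and the equation
has a closed form in which the Euler symmetry is visible.

Section \ref{not} lists the three facts. In Section \ref{eul} we state the
difference equation and deduce the transformation, and in Section \ref{dif}
we prove that the equation characterizes ${}_2\Phi_1$. Section \ref{saal}
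records the link with the $q$-Saalsch\"utz formula.

\section{Notations}\label{not}

We treat $q,t,a,b,c$ as indeterminates and work with formal power series in
$z$ over $\mathbb{Q}(q,t,a,b,c)$; numerical values are discussed at the end
of Section \ref{eul}. Thus $(x)_\infty=(x;q)_\infty$ is the power series
with constant term $1$ such that $(x)_\infty=(1-x)(qx)_\infty$.

Partitions have at most $n$ parts. The Macdonald polynomials
$P_\lambda=P_\lambda(z;q,t)$ \cite[Ch.~VI]{mac} are homogeneous of degree
$|\lambda|$ and form a basis of the symmetric polynomials. For a node
$s=(i,j)$ of $\lambda$ put $\rho(s):=q^{j-1}t^{1-i}$, and let
$$
n(\lambda):=\sum_i(i-1)\lambda_i,\qquad
(a)_\lambda:=t^{n(\lambda)}\prod_{s\in\lambda}(1-a\rho(s)),\qquad
h'_\lambda:=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j+1}t^{\lambda'_j-i}).
$$
In terms of $R_\lambda:=t^{n(\lambda)}P_\lambda/h'_\lambda$, the definition
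(\ref{def}) becomes
\begin{equation}\label{coef}
{}_2\Phi_1\harg{a,b}{c}{z}=\sum_\lambda C_\lambda R_\lambda,\qquad
C_\lambda:=\prod_{s\in\lambda}\frac{(1-a\rho(s))(1-b\rho(s))}{1-c\rho(s)}.
\end{equation}
We write $\mu\nearrow\lambda$ if $\lambda$ is obtained from $\mu$ by adding
one node, and call that node $\lambda/\mu$. Finally, let $\tau_i$ be the
shift $z_i\mapsto qz_i$, and set
$$
e_1:=z_1+\cdots+z_n,\qquad
A_i^{\pm}:=\prod_{j\ne i}\frac{z_i-t^{\mp1}z_j}{z_i-z_j}.
$$

The first fact we need is the eigenvalue equation
\begin{equation}\label{eig}
\sum_{i=1}^nA_i^{\pm}\tau_i^{\pm1}R_\lambda
=\Big(\sum_{i=1}^n(q^{\lambda_i}t^{1-i})^{\pm1}\Big)R_\lambda .
\end{equation}
With the upper sign this is \cite[VI (3.4), (4.15)]{mac}, divided by
$t^{n-1}$. The lower sign follows because
$P_\lambda(z;q^{-1},t^{-1})=P_\lambda(z;q,t)$ \cite[VI (4.14)]{mac}.
The second is that
\begin{equation}\label{pieri}
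e_1R_\mu=\sum_{\lambda:\,\mu\nearrow\lambda}w_{\lambda\mu}R_\lambda
\end{equation}
for some scalars $w_{\lambda\mu}$ \cite[VI (6.24)]{mac}. The third is
\begin{equation}\label{exp}
G:=\prod_{i=1}^n\frac{1}{(z_i)_\infty}=\sum_\lambda R_\lambda .
\end{equation}
This is the Cauchy identity \cite[VI (4.13)]{mac} with the power sums of the
second alphabet specialized by $p_r\mapsto1/(1-t^r)$, which sends the dual
function $Q_\lambda$ to $t^{n(\lambda)}/h'_\lambda$
\cite[VI (6.17), (6.19)]{mac}.

\section{Euler transformation}\label{eul}

In one variable, Heine's series $f(x)={}_2\phi_1(a,b;c;x)$ satisfies
\begin{equation}\label{one}
(c-abx)f(qx)+(q-x)f(x/q)+\big((a+b)x-c-q\big)f(x)=0,
\end{equation}
and its Euler transformation results from extracting the factor
$(abx/c)_\infty/(x)_\infty$ from $f$. The multivariable statement is the
following.

\begin{prop}[Baker and Forrester]\label{main}
For every $n\ge1$,
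\begin{equation}\label{euler}
{}_2\Phi_1\harg{a,b}{c}{z}=\prod_{i=1}^n
\frac{(abz_i/c)_\infty}{(z_i)_\infty}\;
{}_2\Phi_1\harg{c/a,c/b}{c}{\frac{abz}{c}} .
\end{equation}
\end{prop}

The one-variable argument carries over once (\ref{one}) is suitably
generalized. Define
\begin{equation}\label{op}
L(a,b,c;z):=\sum_{i=1}^n\Big\{A_i^+\big((c-abz_i)\tau_i-c\big)
+A_i^-\big((q-z_i)\tau_i^{-1}-q\big)+(a+b)z_i\Big\}.
\end{equation}

\begin{thm}\label{char}
The series {\rm(\ref{def})} satisfies $L(a,b,c;z)S=0$, and is the only
symmetric power series $S$ with $S(0)=1$ which does so.
\end{thm}

This is proved in the next section.

\medskip\noindent
{\bf Proof of Proposition \ref{main}}\\
Put $d=ab/c$ and $W=\prod_i(dz_i)_\infty/(z_i)_\infty$. Then
$$
\tau_iW=\frac{1-z_i}{1-dz_i}\,W,\qquad
\tau_i^{-1}W=\frac{q-dz_i}{q-z_i}\,W .
$$
Since $c-abz_i=c(1-dz_i)$, both denominators cancel in (\ref{op}), and as
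operators
\begin{equation}\label{conj}
W^{-1}L(a,b,c;z)\,W=\sum_{i=1}^n\Big\{A_i^+\big((c-cz_i)\tau_i-c\big)
+A_i^-\big((q-dz_i)\tau_i^{-1}-q\big)+(a+b)z_i\Big\}.
\end{equation}
The scaling $z\mapsto dz$ affects neither $A_i^\pm$ nor $\tau_i$, while
$$
\frac ca\cdot\frac cb\cdot d=c,\qquad \Big(\frac ca+\frac cb\Big)d=a+b .
$$
So (\ref{conj}) is $L(c/a,c/b,c;dz)$, which by Theorem \ref{char}
annihilates $U:={}_2\Phi_1\harg{c/a,c/b}{c}{dz}$. Hence $WU$ is annihilated
by $L(a,b,c;z)$. It is symmetric with constant term $1$, so by the same
theorem it equals the left hand side of (\ref{euler}). \hfill$\Box$

\medskip\noindent
{\it Remarks}\\
{\it 1.} In each degree, (\ref{euler}) is an identity between finite sums of
rational functions of $q,t,a,b,c$. It therefore holds for all numerical
values at which its terms are defined, whether or not the uniqueness in
Theorem \ref{char} persists at those values.\\
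{\it 2.} Let $0<q,t<1$, and suppose $c\rho(s)\ne1$ for all nodes $s$ in the
first $n$ rows. Each row contributes to $C_\lambda$ a partial product of a
convergent infinite product, so the $C_\lambda$ are bounded. The $R_\lambda$
have non-negative coefficients by the tableau formula
\cite[VI (7.13$'$)]{mac}. Comparison with (\ref{exp}) shows that (\ref{def})
converges absolutely when all $|z_i|<1$. Thus for $abc\neq0$, (\ref{euler})
holds between analytic functions on $\max_i|z_i|<\min(1,|c/ab|)$.

\section{The $q$-difference equation}\label{dif}

Equation (\ref{one}) expresses the recurrence between the coefficients of
$x^{k-1}$ and $x^k$ in Heine's series, divided through by $q^{k-1}$. For the
coefficients (\ref{coef}) the corresponding relation is
\begin{equation}\label{rec}
(\rho^{-1}-c)\,C_\lambda=(\rho^{-1}-a-b+ab\rho)\,C_\mu,\qquad
\mu\nearrow\lambda,\quad\rho=\rho(\lambda/\mu).
\end{equation}
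We shall see that $LS=0$ is a weighted sum of these relations over $\mu$.

Introduce the operators
$$
D_\pm:=\sum_{i=1}^nA_i^\pm\,\frac{1-\tau_i^{\pm1}}{1-q^{\pm1}},\qquad
E_\pm:=\sum_{i=1}^nz_iA_i^\pm\tau_i^{\pm1},
$$
so that (\ref{op}) reads
\begin{equation}\label{split}
L=(1-q)(D_--cD_+)-\big(E_--(a+b)e_1+abE_+\big).
\end{equation}
The case $\lambda=0$ of (\ref{eig}) gives
$\sum_iA_i^\pm=\sum_it^{\pm(1-i)}$. Subtracting the general case and
expanding a finite geometric series in each row, we get
\begin{equation}\label{D}
D_\pm R_\lambda=\varepsilon^\pm_\lambda R_\lambda,\qquad
\varepsilon_\lambda^\pm:=\sum_{s\in\lambda}\rho(s)^{\pm1}.
\end{equation}
Since $(1-\tau_i^{\pm1})e_1=(1-q^{\pm1})z_i$, we have
$E_\pm=D_\pm e_1-e_1D_\pm$. Hence by (\ref{pieri}) and (\ref{D}),
\begin{equation}\label{E}
E_\pm R_\mu=\sum_{\lambda:\,\mu\nearrow\lambda}
\rho(\lambda/\mu)^{\pm1}\,w_{\lambda\mu}R_\lambda .
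\end{equation}
These operators are homogeneous, so they act term by term on symmetric power
series.

Up to a factor $1-q$, the $w_{\lambda\mu}$ are generalized binomial
coefficients, and relations such as (\ref{E}) go back to Lassalle
\cite{las}. We need two sums of these coefficients. Sums of this type are
known (see \cite{gt,las}), and the two in question follow at once from
(\ref{exp}).

\begin{lemma}\label{sums}
For every partition $\lambda$,
$$
\sum_{\mu:\,\mu\nearrow\lambda}w_{\lambda\mu}=(1-q)\,\varepsilon_\lambda^+,
\qquad
\sum_{\mu:\,\mu\nearrow\lambda}\rho(\lambda/\mu)^{-1}w_{\lambda\mu}
=(1-q)\,\varepsilon_\lambda^- .
$$
\end{lemma}
{\it Proof.}\quad From $\tau_iG=(1-z_i)G$ we have
$$
(1-\tau_i)G=z_iG,\qquad -q\,(1-\tau_i^{-1})G=z_i\tau_i^{-1}G .
$$
Multiply these by $A_i^+$ and $A_i^-$ respectively and sum over $i$. As
$\sum_iz_iA_i^+=e_1$, by the case $\mu=0$ of (\ref{E}), the result is
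$$
(1-q)D_+G=e_1G,\qquad(1-q)D_-G=E_-G .
$$
Now insert $G=\sum_\lambda R_\lambda$ and compare coefficients of
$R_\lambda$, using (\ref{pieri}), (\ref{D}) and (\ref{E}). \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{char}}\\
Let $S=\sum_\lambda S_\lambda R_\lambda$ be any symmetric power series. By
(\ref{pieri}) and (\ref{split})--(\ref{E}), the coefficient of $R_\lambda$
in $LS$ is
\begin{equation}\label{tri}
(1-q)(\varepsilon_\lambda^--c\,\varepsilon_\lambda^+)\,S_\lambda
-\sum_{\mu:\,\mu\nearrow\lambda}w_{\lambda\mu}\,
(\rho^{-1}-a-b+ab\rho)\,S_\mu ,
\end{equation}
where $\rho=\rho(\lambda/\mu)$. For $\lambda\ne0$ the factor
$\varepsilon_\lambda^--c\,\varepsilon_\lambda^+$ is non-zero, since at $c=0$
it is a non-empty sum of monomials in $q^{-1}$ and $t$. So if $LS=0$ and
$S_0=1$, every $S_\lambda$ is determined by induction on $|\lambda|$. This
proves uniqueness.

By Lemma \ref{sums}, the expression (\ref{tri}) equals
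$$
\sum_{\mu:\,\mu\nearrow\lambda}w_{\lambda\mu}
\Big\{(\rho^{-1}-c)\,S_\lambda-(\rho^{-1}-a-b+ab\rho)\,S_\mu\Big\}.
$$
When $S$ is the series (\ref{coef}), every term of this sum vanishes by
(\ref{rec}). \hfill$\Box$

\section{$q$-Saalsch\"utz summation formula}\label{saal}

For $n=1$ the Euler transformation is the generating function of the
$q$-Saalsch\"utz sum, and we close by recalling from \cite{bf} the
corresponding statement for general $n$. Since $(1)_\lambda=0$ for
$\lambda\neq0$, the case $b=c$ of (\ref{euler}) is the $q$-binomial theorem
of Kaneko and Macdonald,
$$
\sum_\lambda\frac{(a)_\lambda}{h'_\lambda}\,P_\lambda
=\prod_{i=1}^n\frac{(az_i)_\infty}{(z_i)_\infty},
$$
of which we assumed only the case $a=0$. Use it to expand the product in
(\ref{euler}), and write $P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}
P_\lambda$. The coefficient of $P_\lambda$ gives
\begin{equation}
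\frac{(a)_\lambda(b)_\lambda}{(c)_\lambda h'_\lambda}
=\sum_{\mu,\nu}\Big(\frac{ab}{c}\Big)^{|\mu|}\,
\frac{(c/a)_\mu(c/b)_\mu}{(c)_\mu h'_\mu}\,
\frac{(ab/c)_\nu}{h'_\nu}\,f^\lambda_{\mu\nu}.
\end{equation}
In \cite[Sections 4 and 5]{bf} this identity and (\ref{euler}) lead to the
balanced ${}_3\Phi_2$ sum and to the $q$-Pfaff-Kummer and Sears
transformations. With the proof given here, those derivations no longer
depend on Kaneko's system.

\end{document}
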